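\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[The Penrose inequality for metrics with singular sets]{A short proof of the Penrose inequality for metrics with singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhang proved the Riemannian Penrose inequality, with rigidity, for Lipschitz metrics whose singular set has zero $(n-1)$-dimensional lower Minkowski content. We deduce his theorem from the smooth case by linear elliptic theory. The inequality follows from a mollification and a Poisson equation. When equality holds, a first variation shows that the metric is static, and hence smooth in harmonic coordinates. The reduction uses no geometric flow, no doubling and no singular positive mass theorem.
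\end{abstract}

\maketitle

\section{Introduction}

An asymptotically flat manifold with nonnegative scalar curvature has nonnegative ADM mass, by the theorem of Schoen--Yau \cite{SY} and Witten \cite{Wi}. The Riemannian Penrose inequality improves this bound in terms of the area of a horizon. It is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Br} in dimension three and to Bray--Lee \cite{BL} up to dimension seven. Higher dimensions are treated in the recent preprint \cite{BZ}.

Both results extend to certain singular metrics. The positive mass theorem for metrics with corners along a hypersurface is proved in \cite{Mi,ST02,MS}, and for smaller singular sets or distributional curvature in \cite{Le13,LL,ST18,JSZ,Ha}. The Penrose inequality with corners is due to McCormick--Miao \cite{MM}, and its equality case was studied by Shi--Wang--Yu \cite{SWY} and Lu--Miao \cite{LM}. See also \cite{AKM} for corners and \cite{FGP} for continuous metrics in dimension three.

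For small singular sets, Zhang \cite[Theorem 1.1]{Zh} proved the following theorem. Our purpose is to give a simpler proof of it. The definitions are collected in Subsection 2.1.

\begin{theorem}\label{main}
Let $M^n$, $3\le n\le 7$, be a smooth manifold with boundary $\Sigma$, and let $S\subset M\setminus\Sigma$ be a compact set of zero $(n-1)$-dimensional lower Minkowski content. Let $g$ be an asymptotically flat Lipschitz metric on $M$ which, on $M\setminus S$, is smooth and has nonnegative scalar curvature. If $\Sigma$ is minimal and strictly outer-minimizing, then the ADM mass $m=m(g)$ satisfies
\begin{equation}\label{penrose}
m\ge \frac12\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit $(n-1)$-sphere.

If equality holds, there is a diffeomorphism $\Phi:\mathbb M_m\to M$, of class $C^{1,\alpha}$ for every $\alpha\in(0,1)$, such that $\Phi^*g=g_m$. Here $(\mathbb M_m,g_m)$ is the exterior of the horizon in the spatial Schwarzschild manifold of mass $m$.
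\end{theorem}

The proof in \cite{Zh} regularizes $g$ by the Ricci--DeTurck flow. For rigidity it carries Bray's argument over to singular metrics. This involves the conformal flow, a mass--capacity inequality, and a new positive mass theorem for the conformally compactified double of $M$, which has three kinds of singularities.

We show instead that a metric attaining equality is smooth, so that the smooth Penrose theorem applies to it as it stands. Such a metric minimizes the difference of the two sides of the Penrose inequality. We test this with the explicit metrics
\[
(1+tw)^{\frac4{n-2}}(g+th),
\]
where $h$ is supported away from $S$ and $w$ solves a Poisson equation. The terms of first order in $t$ give a positive harmonic function $V$ with $V\Ric=\nabla^2V$ off $S$, and $S$ is removable for this system.

\begin{remark}
Most of the ingredients have precedents. Smoothing followed by a conformal correction is the scheme of \cite{Br,Mi,MM}. The cutoff in Lemma \ref{cutoff} is used in \cite{LL,JSZ}. Lemma \ref{smoothing} is an elementary form of the Friedrichs commutator estimate, which Hafemann \cite{Ha} applied to the positive mass theorem. Thus the inequality part combines known ideas, and our main contribution is the rigidity argument.

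That mass minimizers are static is an idea of Bartnik \cite{Ba} and Corvino \cite{Co}, modelled on the variation in \cite{SY}. For corners in dimension three with a strictly stable horizon, staticity in the equality case was obtained in \cite{SWY} from inverse mean curvature flow and Corvino's deformation theorem. We need neither of these tools, nor strict stability. Eichmair--Koerber \cite{EK} also use a variational argument to gain enough regularity for a known rigidity theorem, in their case across the boundary of a half-space. The use of harmonic coordinates follows DeTurck--Kazdan \cite{DK} and, for singular Einstein metrics, \cite[Section 6]{ST18} and \cite{CLZ}.
\end{remark}

\textbf{Organization:} Section 2 states the smooth theorem and constructs the mollified metrics and the conformal factors. The inequality is proved in Section 3 and the rigidity in Section 4.

\section{Smoothing and conformal deformation}

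\subsection{Definitions and the smooth theorem}
The manifold $M$ is connected. A metric $g$ is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^n$, and there $R_g$ is integrable and $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>\frac{n-2}2$. We may assume $\tau<n-2$. (One may also require $R_g=O(|x|^{-q})$ with $q>n$, as in \cite{BL}. All our deformations preserve this condition.) The mass is
\[
m(g)=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{|x|}.
\]
If $S_\eps$ denotes the $\eps$-neighborhood of $S$, the hypothesis on $S$ reads
\begin{equation}\label{mink}
\liminf_{\eps\to0^+}\ \eps^{-1}\operatorname{vol}(S_\eps)=0.
\end{equation}
This does not depend on the continuous metric used, and it implies $\operatorname{vol}(S)=0$.

\begin{definition}\label{enclosure}
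Attach a collar $N$ to $M$ along $\Sigma$. For a continuous metric $g$ and a bounded Borel set $E\subset M$, let $P_g(E)$ be the perimeter of $E\cup N$ in $M\cup N$. When it is finite, it is the area of the reduced boundary $\Sigma_E\subset M$ of $E\cup N$, which we call an \emph{enclosure} of $\Sigma$. Thus $\Sigma_\emptyset=\Sigma$. Put
\[
A(g)=\inf_E P_g(E).
\]
We call $\Sigma$ \emph{outer-minimizing} if $A(g)=|\Sigma|$. It is \emph{strictly outer-minimizing} if it is the only enclosure of least area, that is, if $P_g(E)>|\Sigma|$ whenever $\operatorname{vol}(E)>0$.
\end{definition}

This is the usual notion \cite{HI,SWY}; see also Remark \ref{competitors}. Let $M_r$ be the part of $M$ inside the sphere $\{|x|=r\}$. The unit normal field of the large coordinate spheres has positive divergence. Integrating this divergence over $E\setminus M_r$ gives
\begin{equation}\label{truncate}
P_g(E\cap M_r)\le P_g(E)\qquad\text{for } r\ge r_0(g).
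\end{equation}

The following is the only deep result we use.

\begin{theorem}[Smooth Penrose inequality \cite{Br,BL}]\label{smooth}
Let $(M^n,g)$, $3\le n\le7$, be smooth and asymptotically flat, with $R_g\ge0$ and with minimal, outer-minimizing boundary $\Sigma$. Then \eqref{penrose} holds. If $\Sigma$ is strictly outer-minimizing and equality holds, then $(M,g)$ is isometric to $(\mathbb M_m,g_m)$.
\end{theorem}

See also \cite[Chapter 4]{Le19}. The spin assumption made in \cite{BL} for the equality case is unnecessary; see \cite{MS,LM} or \cite[Theorem 39]{EK}.

If the minimal boundary is not assumed to be outer-minimizing, Theorem \ref{smooth} still gives
\begin{equation}\label{penroseA}
m(g)\ge\frac12\left(\frac{A(g)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
Indeed, by \eqref{truncate} there is an enclosure of least area. It is $C^{1,1}$ by \cite[Theorem 1.3]{HI}. Its mean curvature vanishes off $\Sigma$ and almost everywhere on its intersection with $\Sigma$, so it is smooth and minimal. One applies the theorem to its exterior.

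\begin{definition}
A metric on $M$ is \emph{admissible} if it is Lipschitz and asymptotically flat, is smooth with nonnegative scalar curvature on $M\setminus S$, and makes $\Sigma$ minimal.
\end{definition}

Until the end of Section 3, $g$ is any admissible metric.

\subsection{Approximation of the singular metric}
The hypothesis \eqref{mink} lets us integrate bounded vector fields by parts across $S$.

\begin{lemma}\label{cutoff}
Let $Z$ be a bounded vector field, smooth off $S$, with compact support in $M\setminus\Sigma$. If $b$ is integrable and $\dv Z+b\ge0$ off $S$, then $\int b\ge0$. The divergence and the integral may be those of $g$, or the Euclidean ones of a chart containing the supports.
\end{lemma}

\begin{proof}
Take a Lipschitz function $0\le\eta_\eps\le1$ which vanishes near $S$, equals $1$ outside $S_\eps$, and has $|\nabla\eta_\eps|\le C/\eps$. Then
\[
\int\eta_\eps b\ge-\int\eta_\eps\dv Z=\int\langle Z,\nabla\eta_\eps\rangle\ge-C\eps^{-1}\operatorname{vol}(S_\eps).
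\]
Let $\eps\to0$ along a sequence realizing \eqref{mink}.
\end{proof}

\begin{lemma}\label{smoothing}
There are smooth metrics $g_\eps$, equal to $g$ outside a fixed compact subset of $M\setminus\Sigma$, such that $g_\eps\to g$ uniformly and $\|(R_{g_\eps})_-\|_{L^n}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_0,\dots,\chi_J$ such that $\chi_0$ vanishes near $S$ and each other $\chi_q$ has compact support in an interior chart. Let $\rho_\eps\ge0$ be a standard mollifier. Put $\gamma^0=g$, put $\gamma^q=\rho_\eps*g$ in the $q$th chart for $q\ge1$, and let $g_\eps=\sum_q\chi_q\gamma^q$. Then $g_\eps\to g$ uniformly, and smoothly on compact subsets of $M\setminus S$. Hence $(R_{g_\eps})_-\to0$ almost everywhere. By dominated convergence it suffices to show that $R_{g_\eps}\ge-C$. Here and below the constants are independent of $\eps$.

In coordinates, $R_\gamma=(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})\partial_k\partial_l\gamma_{ij}$ plus terms quadratic in $\partial\gamma$. Since $g$ is Lipschitz, each of the metrics $\gamma=\gamma^q$ (on $\supp\chi_q$) and $\gamma=g_\eps$ satisfies
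\[
|\gamma-g|\le C\eps,\qquad|\partial\gamma|\le C,\qquad|\partial^2\gamma|\le C/\eps
\]
on compact subsets of any fixed chart. For these metrics, therefore,
\begin{equation}\label{linear}
R_\gamma=B^{ijkl}\partial_k\partial_l\gamma_{ij}+O(1),\qquad B^{ijkl}=g^{ik}g^{jl}-g^{ij}g^{kl}.
\end{equation}
By the product rule, $R_{g_\eps}=\sum_q\chi_qR_{\gamma^q}+O(1)$. It remains to bound $R_{\gamma^q}(x)$ from below for $q\ge1$ and $x\in\supp\chi_q$.

Work in the $q$th chart. Off $S$ we have $0\le R_g\le\partial_k(B^{ijkl}\partial_lg_{ij})+C$. Multiply this by $\phi(y)=\rho_\eps(x-y)$ and apply Lemma \ref{cutoff} with $Z^k=\phi B^{ijkl}\partial_lg_{ij}$. We obtain
\[
\int(\partial_k\rho_\eps)(x-y)\,B^{ijkl}(y)\,\partial_lg_{ij}(y)\,dy\ge-C.
\]
Since $B$ is Lipschitz, replacing $B(y)$ by $B(x)$ changes the integral by at most $C\eps\int|\partial\rho_\eps|\le C$. The integral then becomes $B^{ijkl}\partial_k\partial_l\gamma^q_{ij}$ at $x$, so \eqref{linear} gives $R_{\gamma^q}(x)\ge-C$.
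\end{proof}

\subsection{The conformal factor}
Put $a=\frac{4(n-1)}{n-2}$. The scalar curvature of $\tilde\gamma=u^{4/(n-2)}\gamma$ is given by
\begin{equation}\label{conf}
u^{\frac{n+2}{n-2}}R_{\tilde\gamma}=-a\Delta_\gamma u+R_\gamma u.
\end{equation}
Let $\cD$ be the space of functions $\phi\in L^{2n/(n-2)}(M)$ with $\nabla\phi\in L^2(M)$, with no condition on $\Sigma$. By the Sobolev inequality $\|\phi\|_{L^{2n/(n-2)}}\le C\|\nabla\phi\|_{L^2}$, it is a Hilbert space for the Dirichlet inner product. We use the following interior regularity for Lipschitz metrics $\gamma$ \cite[Theorem 8.8 and Chapter 9]{GT}:
\begin{itemize}
\item[(E)] If $u\in W^{1,2}_{\rm loc}$ and $\Delta_\gamma u\in L^p_{\rm loc}$ for all $p<\infty$, then $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$. In particular $u\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$.
\end{itemize}

\begin{lemma}\label{poisson}
Let $K\subset M\setminus\Sigma$ be compact. Let $\gamma$ be a Lipschitz metric with $\frac12g\le\gamma\le2g$ and $\gamma=g$ outside $K$, and let $f$ be a smooth function supported in $K$. There is a unique $w\in\cD$ with
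\begin{equation}\label{weak}
a\int_M\langle\nabla w,\nabla\phi\rangle_\gamma\,d\mu_\gamma=\int_Mf\phi\,d\mu_\gamma\qquad\text{for all }\phi\in\cD.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $w$ is $C^1$ and is smooth wherever $\gamma$ is. It satisfies $-a\Delta_\gamma w=f$, and $\partial_\nu w=0$ on $\Sigma$.
\item $\sup_M|w|\le C\|f\|_{L^n}$, where $C$ depends only on $g$ and $K$.
\item If $\sup_M|w|<1$, then $\tilde\gamma=(1+w)^{4/(n-2)}\gamma$ is asymptotically flat, $\Sigma$ is minimal for $\tilde\gamma$, and
\[
m(\tilde\gamma)=m(g)+\frac1{2(n-1)\omega_{n-1}}\int_Mf\,d\mu_\gamma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Riesz representation theorem gives $w$, with $\|w\|_{L^{2n/(n-2)}}\le C\|f\|_{L^n}$, and (1) is elliptic regularity. The local boundedness estimate \cite[Theorem 8.17]{GT} gives $k:=\sup_K|w|\le C\|f\|_{L^n}$. The functions $(\pm w-k)_+\in\cD$ vanish on $K$, and testing \eqref{weak} with them shows that they vanish identically. This proves (2).

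Near infinity $w$ is harmonic and lies in $L^{2n/(n-2)}$, so it tends to zero. Since $\tau<n-2$, the function $|x|^{-\tau}$ is superharmonic for large $|x|$. The maximum principle and scaled Schauder estimates give $w=O_2(|x|^{-\tau})$. With \eqref{conf}, this shows that $\tilde\gamma$ is asymptotically flat. Moreover,
\[
\partial_i\tilde\gamma_{ij}-\partial_j\tilde\gamma_{ii}=\partial_ig_{ij}-\partial_jg_{ii}-a\,\partial_jw+O(|x|^{-2\tau-1}),
\]
and the flux of $-a\nabla w$ through a large sphere equals $\int f\,d\mu_\gamma$. This gives the mass formula. Finally, $\Sigma$ remains minimal because $\partial_\nu w=0$.
\end{proof}

\section{The inequality part}

We prove the inequality in the form \eqref{penroseA}, since the deformations of Section 4 need not keep $\Sigma$ outer-minimizing.

\begin{theorem}\label{ineq}
Every admissible metric $g$ satisfies \eqref{penroseA}.
\end{theorem}

\begin{proof}
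Let $g_\eps$ be given by Lemma \ref{smoothing}. Choose smooth functions $f_\eps\ge2(R_{g_\eps})_-$, supported in a fixed compact subset of $M\setminus\Sigma$, with $\|f_\eps\|_{L^n}\to0$. Lemma \ref{poisson}, applied to $g_\eps$ and $f_\eps$, gives smooth functions $w_\eps$ which tend to zero uniformly. For small $\eps$,
\[
-a\Delta_{g_\eps}w_\eps+R_{g_\eps}(1+w_\eps)\ge f_\eps-2(R_{g_\eps})_-\ge0.
\]
So $\tilde g_\eps=(1+w_\eps)^{4/(n-2)}g_\eps$ is a smooth asymptotically flat metric with nonnegative scalar curvature and minimal boundary, and it satisfies \eqref{penroseA}. As $\eps\to0$, we have $m(\tilde g_\eps)\to m(g)$ by Lemma \ref{poisson}(3). Also $A(\tilde g_\eps)\to A(g)$, because $(1-o(1))g\le\tilde g_\eps\le(1+o(1))g$ on $M$.
\end{proof}

\section{The rigidity part}

In this section $g$ satisfies all the hypotheses of Theorem \ref{main}, and $\Omega=M\setminus(S\cup\Sigma)$. Integrals and derivatives refer to $g$ unless indicated otherwise. The main step is the following.

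\begin{lemma}\label{static}
If equality holds in \eqref{penrose}, there is a positive weakly harmonic function $V$ on $M\setminus\Sigma$ such that $V\Ric=\nabla^2V$ on $\Omega$.
\end{lemma}

To prove it we need the first-order behavior of $A$. This is where strict outer-minimization enters.

\begin{lemma}\label{area}
Let $F$ be a bounded continuous function on $M$. Let $g_t$ be continuous metrics which converge uniformly to $g$ as $t\to0^+$ and satisfy $g_t\ge(1+tF-Ct^2)g$. Then
\[
A(g_t)\ge|\Sigma|+\frac{n-1}2\,t\int_\Sigma F+o(t).
\]
\end{lemma}

\begin{proof}
Choose $E_t$ with $P_{g_t}(E_t)\le A(g_t)+t^2$ and write $\Sigma_t=\Sigma_{E_t}$. Then $P_g(E_t)\ge|\Sigma|$ and $P_g(E_t)\to|\Sigma|$. Hence
\[
A(g_t)\ge\int_{\Sigma_t}(1+tF-Ct^2)^{\frac{n-1}2}-t^2\ge|\Sigma|+\frac{n-1}2\,t\int_{\Sigma_t}F-C't^2.
\]
It remains to show that $\liminf\int_{\Sigma_t}F\ge\int_\Sigma F$.

We use the compactness of sets of bounded perimeter and the lower semicontinuity of perimeter, with a positive continuous weight, under $L^1_{\rm loc}$ convergence \cite[Theorems 3.39 and 2.38]{AFP}. Fix $r\ge r_0$. By \eqref{truncate}, every sequence $t\to0$ has a subsequence along which $E_t\cap M_r$ converges in $L^1$ to a set $E$ with $P_g(E)\le|\Sigma|$. Since $\Sigma$ is strictly outer-minimizing, $\operatorname{vol}(E)=0$. Thus $E_t\to\emptyset$ in $L^1_{\rm loc}$, and for a constant $c>\sup|F|$ we get
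\[
\liminf_{t\to0^+}\int_{\Sigma_t}(F+c)\ge\int_\Sigma(F+c).
\]
Subtracting $cP_g(E_t)$, which tends to $c|\Sigma|$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{static}]
Let $h$ be a smooth symmetric $2$-tensor and $\psi\ge0$ a smooth function, both with compact support in $\Omega$, such that $\psi>0$ on $\supp h$. Let
\[
Lh=-\Delta\tr h+\dv\dv h-\langle\Ric,h\rangle
\]
be the linearized scalar curvature. Let $w$ be given by Lemma \ref{poisson} for $\gamma=g$ and $f=\psi-Lh$. For small $t>0$ put
\[
g_t=(1+tw)^{\frac4{n-2}}(g+th).
\]

We first check that $g_t$ is admissible. By \eqref{conf}, off $S$ we have
\begin{align*}
(1+tw)^{\frac{n+2}{n-2}}R_{g_t}&=-at\Delta_{g+th}w+(1+tw)R_{g+th}\\
&=tf+(1+tw)R_g+tLh+O(t^2)\\
&=(1+tw)R_g+t\psi+O(t^2).
\end{align*}
The error term vanishes outside $\supp h$. It is uniform on $\supp h$, near which $g$ and $w$ are smooth, and $\psi$ has a positive lower bound there. So $R_{g_t}\ge0$ off $S$ for small $t$. Outside $\supp h$ the metric $g_t$ equals $(1+tw)^{4/(n-2)}g$. Lemma \ref{poisson}, applied to $tf$, therefore shows that $g_t$ is admissible and that
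\begin{equation}\label{masst}
m(g_t)=m+\frac t{2(n-1)\omega_{n-1}}\int_Mf.
\end{equation}

Lemma \ref{area} applies to $g_t$ with $F=\frac4{n-2}w-|h|$, and $h=0$ on $\Sigma$. Combining it with Theorem \ref{ineq} and the equality in \eqref{penrose}, we find
\begin{equation}\label{areat}
m(g_t)\ge m\left(\frac{A(g_t)}{|\Sigma|}\right)^{\frac{n-2}{n-1}}\ge m+\frac{2mt}{|\Sigma|}\int_\Sigma w+o(t).
\end{equation}
Comparison of \eqref{masst} and \eqref{areat} gives
\begin{equation}\label{first}
\int_Mf\ge\lambda\int_\Sigma w,\qquad\lambda=\frac{4(n-1)\omega_{n-1}m}{|\Sigma|}.
\end{equation}

By the trace inequality and the Riesz representation theorem, there is $z\in\cD$ with
\[
a\int_M\langle\nabla z,\nabla\phi\rangle=\lambda\int_\Sigma\phi\qquad\text{for all }\phi\in\cD.
\]
Put $V=1-z$. This function is independent of $h$ and $\psi$. It is weakly harmonic on $M\setminus\Sigma$, hence continuous there and smooth on $\Omega$. Taking $\phi=w$ here and $\phi=z$ in \eqref{weak} gives $\lambda\int_\Sigma w=\int_Mfz$. So \eqref{first} says that
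\begin{equation}\label{key}
\int_MV(\psi-Lh)\ge0.
\end{equation}

With $h=0$ and $\psi\ge0$ arbitrary, \eqref{key} gives $V\ge0$ on $\Omega$, and by continuity on $M\setminus\Sigma$. Since $1\notin\cD$, we have $V\not\equiv0$, so $V>0$ on $M\setminus\Sigma$ by the strong maximum principle. For arbitrary $h$, apply \eqref{key} to the pairs $(\pm h,\delta\psi)$ and let $\delta\to0^+$. This gives $\int_MV\,Lh=0$ for all $h$, that is,
\[
-(\Delta V)g+\nabla^2V-V\Ric=0\quad\text{on }\Omega.
\]
As $\Delta V=0$, the lemma follows.
\end{proof}

Next we remove the singular set.

\begin{lemma}\label{regular}
Suppose that a function $V$ as in Lemma \ref{static} exists. Then $g$ is smooth with respect to a smooth structure on $M$ which agrees with the given one on $M\setminus S$ and is $C^{1,\alpha}$-compatible with it for every $\alpha<1$.
\end{lemma}

\begin{proof}
We work in $M\setminus\Sigma$. By (E), the tensor $T=V^{-1}\nabla^2V$ lies in $L^p_{\rm loc}$ for all $p<\infty$. It equals $\Ric$ off $S$.

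We first show that Bochner's formula holds across $S$. Let $X,Y$ be smooth vector fields, $X$ with compact support. Off $S$, the Ricci identity gives
\[
\dv\big(\nabla_XY-(\dv Y)X\big)=T(X,Y)+\nabla_iX^j\nabla_jY^i-\dv X\dv Y.
\]
The vector field on the left is bounded because $g$ is Lipschitz, and the right side is integrable. Lemma \ref{cutoff}, used with both signs, yields
\[
\int_M\big(T(X,Y)+\nabla_iX^j\nabla_jY^i-\dv X\dv Y\big)=0.
\]
By density this holds for $X,Y\in W^{1,p}_{\rm loc}$, $p>n$, with $X$ compactly supported. If $u$ is weakly harmonic on an open set $U$, then by (E) we may take $Y=\nabla u$ and $X=\phi\nabla u$ with $\phi\in C_c^\infty(U)$. The result is the weak form of
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2+T(\nabla u,\nabla u)\quad\text{on }U.
\end{equation}

Every interior point has harmonic coordinates around it. Indeed, on a coordinate ball of radius $r$, solve $\Delta y^i=0$ with boundary values $x^i$. Since $\Delta x^i$ is bounded, the scaled $W^{2,p}$ estimate gives $|\partial(y^i-x^i)|\le Cr$. So for small $r$ the map $y=(y^1,\dots,y^n)$ is a chart. It is $C^{1,\alpha}$ for all $\alpha<1$, and smooth off $S$. The inverse metric in this chart is $G^{ij}=\langle\nabla y^i,\nabla y^j\rangle$. Polarizing \eqref{bochner}, we obtain the weak equation
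\begin{equation}\label{system}
\tfrac12\Delta G^{ij}=\langle\nabla^2y^i,\nabla^2y^j\rangle+V^{-1}\nabla^2V(\nabla y^i,\nabla y^j).
\end{equation}
Its right side lies in every $L^p_{\rm loc}$. By (E), $G^{ij}$ is $C^{1,\alpha}$ as a function of $x$, and therefore also as a function of $y$.

Now pass to the coordinates $y$. Weak scalar equations such as \eqref{system} and $\Delta V=0$ are invariant under $C^1$ changes of coordinates. Off $S$, and so almost everywhere, the right side of \eqref{system} is a smooth expression in $G$, $\partial G$, $V^{-1}$, $\partial V$ and $\partial^2V$. Suppose that $G\in C^{k,\alpha}$ with $k\ge1$. Schauder theory for $\Delta V=0$ gives $V\in C^{k+1,\alpha}$. The right side of \eqref{system} is then $C^{k-1,\alpha}$, so $G\in C^{k+1,\alpha}$. By induction $G$ is smooth.

Since harmonic functions of a smooth metric are smooth, any two harmonic charts are smoothly compatible. Together with the original charts of $M\setminus S$, they form the required atlas.
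\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A(g)=|\Sigma|$, the inequality is Theorem \ref{ineq}. Suppose that equality holds. By Lemmas \ref{static} and \ref{regular}, $g$ is smooth for a new smooth structure; call the resulting manifold $M'$. The scalar curvature of $(M',g)$ is nonnegative by continuity. Nothing has changed near $\Sigma$ or near infinity. Perimeter is invariant under $C^1$ changes of coordinates, so $\Sigma$ is still strictly outer-minimizing. Theorem \ref{smooth} gives a smooth isometry $(\mathbb M_m,g_m)\to(M',g)$. Its composition with the identity map $M'\to M$, which is a $C^{1,\alpha}$ diffeomorphism for every $\alpha<1$, is the required $\Phi$.
\end{proof}

\begin{remark}\label{competitors}
We add a comment on Definition \ref{enclosure}, which the proof does not use. For $n\le7$, least-area enclosures in a Lipschitz metric are $C^1$ (see \cite{Si}), so it is equivalent to impose strictness only among $C^1$ hypersurfaces. Strictness among $C^\infty$ hypersurfaces alone would not imply rigidity. To see this, consider $ds^2+r(s)^2g_{\mathbb S^{n-1}}$, whose scalar curvature is nonnegative when $2rr''\le(n-2)(1-r'^2)$. Continue the Schwarzschild profile slightly inside its horizon $r=1$, and then bend it slowly back to end at a boundary with $r=1$ and $r'=0$. Equality holds in \eqref{penrose}, and the two spheres $r=1$ are the only least-area enclosures. Now pull the metric back by a $C^{1,1}$ diffeomorphism, smooth except at one point, which makes the outer sphere nonsmooth.
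\end{remark}

\end{document}
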